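\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}\newcommand{\tk}{\tilde{\mathbf k}}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}\newcommand{\cF}{\mathcal F}
\newcommand{\BC}{\mathbb C}\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}\newcommand{\eps}{\varepsilon}
\newcommand{\col}{\mathsf c}\newcommand{\row}{\mathsf r}
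\newcommand{\bigast}{\mathop{\mbox{\Large$*$}}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Herm}{Herm}\DeclareMathOperator{\tr}{tr}

\title{Weighted Bergman Inner Products on Bounded Symmetric Domains and Arbitrary Jordan Subtriples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D=G/K\subset\fp^+$ be an irreducible bounded symmetric domain, and let $\fq\subset\fp^+$ be a Jordan subtriple. We study the weighted Bergman inner product $\langle f(x),{\rm e}^{(x|\overline z)}\rangle_\lambda$ for $f$ in an irreducible component of the space of polynomials on $\fq$. Nakahama computed this inner product and its poles when $\fq$ is an eigenspace of an involution and the component is of special type. We treat every subtriple and every component. We determine exactly which $K$-types occur: one cuts the Young diagrams labelling the component along residue classes of rows and columns, and applies the Littlewood--Richardson rule to the pieces. We then give a formula for all poles in $\lambda$ with their orders, and a Rodrigues formula with the least possible exponent. As an application we normalize a family of symmetry breaking operators for non-symmetric pairs.
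\end{abstract}

\noindent\emph{Key words:} weighted Bergman spaces; Jordan triple systems; Jack polynomials; Horn inequalities; symmetry breaking operators.

\section{Introduction}

This article concerns the weighted Bergman inner product of polynomials that depend only on a Jordan subtriple of a bounded symmetric domain. We determine its non-zero terms and its poles, with no assumption on the subtriple or on the type of the polynomial.

Let $D\simeq G/K$ be an irreducible bounded symmetric domain in a Jordan triple system $\fp^+$, with rank $r$, multiplicity $d$, genus $p$ and generic norm $h$. For $\lambda>p-1$, the universal covering group $\widetilde G$ acts unitarily on the space $\mathcal H_\lambda(D)\subset\mathcal O_\lambda(D)$ of holomorphic functions with the inner product
\[
\langle f,g\rangle_\lambda=C_\lambda\int_D f(x)\overline{g(x)}\,h(x,\overline x)^{\lambda-p}\,{\rm d}x,\qquad \langle1,1\rangle_\lambda=1 .
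\]
The polynomials decompose under $K$ as $\cP(\fp^+)=\bigoplus_{\bm}\cP_\bm(\fp^+)$, where $\bm$ runs over the partitions with at most $r$ parts. Write $f=\sum f_\bm$ accordingly. By Faraut--Kor\'anyi \cite{FK0},
\begin{equation}\label{FK}
\cI_\lambda f(z):=\big\langle f(x),{\rm e}^{(x|\overline z)}\big\rangle_{\lambda,x}
=\sum_\bm\frac{f_\bm(z)}{(\lambda)_{\bm,d}},\qquad
(\lambda)_{\bm,d}=\prod_{j}\Big(\lambda-\frac d2(j-1)\Big)_{m_j}.
\end{equation}
This formula does not say which terms are present, and so it does not locate the poles.

Suppose that $(G,G_1)$ is a symmetric pair of holomorphic type, and let $\fp^+_2\subset\fp^+$ be the $(-1)$-eigenspace of its involution. The irreducible components of $\cP(\fp^+_2)$ label the summands of $\mathcal H_\lambda(D)|_{\widetilde G_1}$ \cite{Ko}, and for $f$ in such a component $\cI_\lambda f$ gives the symbol of the symmetry breaking operator \cite{N1}. Nakahama \cite[Theorems 4.4, 5.1 and 6.3]{N2} expressed $\cI_\lambda f$ by Rodrigues formulas and hypergeometric sums when one of the labelling partitions is a rectangle or close to one, and studied its poles for such labels. In \cite{N3} he obtained the restriction of $\cI_\lambda f$ to $\fp^+_2$, and an upper bound for the poles, for all labels. Further labels are evaluated in \cite{N4}. All these results use the involution.

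We keep only one property of $\fp_2^+$: it is a \emph{subtriple}, that is, a complex subspace $\fq$ with $\{\fq,\overline\fq,\fq\}\subset\fq$. Most subtriples are not eigenspaces of involutions. Examples are block diagonal matrices with three or more blocks, the matrices $x\otimes I_\mu$, and spin factors embedded by Clifford modules.

Let $\fq=\fq_1\oplus\dots\oplus\fq_s$ be the decomposition into simple ideals, and let $r_u$, $d_u$ be the rank and the multiplicity of $\fq_u$. Let $\eps_u$ be the rank in $\fp^+$ of a primitive tripotent of $\fq_u$, and put
\[
\kappa_u:=\lceil \eps_ud/d_u\rceil\quad(r_u\ge2),\qquad \kappa_u:=1\quad(r_u=1).
\]
We regard $\cP(\fq)$ as a subspace of $\cP(\fp^+)$ through the orthogonal projection onto $\fq$. Its irreducible components are $\cP_{\tk}(\fq)=\cP_{\bk^1}(\fq_1)\boxtimes\dots\boxtimes\cP_{\bk^s}(\fq_s)$, where $\tk=(\bk^1,\dots,\bk^s)$ and $\bk^u$ has at most $r_u$ parts. In the diagram of $\bk^u$, the boxes whose column lies in a given class modulo $\eps_u$ and whose row lies in a given class modulo $\kappa_u$ again form the diagram of a partition. We call all the partitions $\bb^1,\dots,\bb^N$ obtained in this way the \emph{pieces} of $\tk$.

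\begin{Theorem}\label{main}
Let $\fq\subset\fp^+$ be any subtriple, and let $0\ne f\in\cP_{\tk}(\fq)$.
\begin{enumerate}
\item The term $f_\bm$ in \eqref{FK} is non-zero if and only if the Schur function $s_\bm$ occurs in the product $s_{\bb^1}\cdots s_{\bb^N}$.
\item For $1\le a\le r$ put
\begin{equation}\label{phi}
\phi_a:=\min\bigg\lfloor\frac1{\#J}\sum_{\alpha=1}^N\sum_{i\in I_\alpha}b^\alpha_i\bigg\rfloor ,
\end{equation}
where the minimum is taken over all Horn tuples $(I_1,\dots,I_N;J)$ of non-empty subsets of $\{1,\dots,a\}$ (see Section~\ref{sec:LR}). Then $(\lambda)_{\phi,d}\,\cI_\lambda f(z)$ is a polynomial in $(\lambda,z)$, and it is a non-zero polynomial in $z$ for every $\lambda\in\BC$.
\end{enumerate}
\end{Theorem}

For example, let $\fp^+=M(3,\BC)$ and $f=(x_{12}x_{23}x_{31})^k$. Here $\fq\simeq\BC^3$, and there are three pieces, all equal to $(k)$. Every partition of $3k$ with at most three parts occurs, and the exact denominator of $\cI_\lambda f$ is
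\[
(\lambda)_{3k}\,(\lambda-1)_{\lfloor 3k/2\rfloor}\,(\lambda-2)_k .
\]
For a symmetric pair there are at most two non-empty pieces, and only the tuples with $\#J=1$ matter in \eqref{phi}. The factor $(\lambda-1)_{\lfloor 3k/2\rfloor}$ shows that this fails for general subtriples.

We also extend the Rodrigues formula to all $\fq$ and $\tk$ when $\fp^+$ is of tube type (Corollary~\ref{rodrigues}). We do not obtain a hypergeometric closed form for $\cI_\lambda f$ in general. In their ranges, the formulas of \cite{N2,N4} contain information that Theorem~\ref{main} does not.

The proof concerns coefficients of Jack polynomials, and several of its ingredients have a history. Proposition~\ref{matrix}(1) is a case of a conjecture of Ruitenburg \cite{R} and Graham--Hunziker \cite[Conjecture B]{GH}; see also \cite{BG}. In \cite{GH} that conjecture is proved for $d=2$ and in rank at most two, and is derived in general from Stanley's positivity conjecture. We include a proof of the case that we need. It averages the square of a real invariant, an idea that is used for plethysms in \cite{BCI}. The non-negativity in Proposition~\ref{matrix}(2) is known; see \cite[Section 5.1]{GE}. The proof of Lemma~\ref{round} extends the method of Fomin--Fulton--Li--Poon \cite{FFLP}, and Lemma~\ref{calc}(2) also follows from Lam--Postnikov--Pylyavskyy \cite{LPP}.

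The paper is organized as follows. Section~\ref{sec:J} reviews subtriples and reduces the problem to Jack polynomials. Section~\ref{sec:LR} develops the calculus of cutting diagrams. Section~\ref{sec:key} proves a positivity lemma and applies it to matrix algebras and to the exceptional algebra. Section~\ref{sec:simple} treats simple $\fq$, including spin factors. Section~\ref{sec:general} proves Theorem~\ref{main}, and Section~\ref{sec:appl} gives the applications.

\section{Preliminaries 1: Jordan subtriples}\label{sec:J}

For Jordan triple systems and Jordan algebras we refer to \cite{FK}, \cite{L} and \cite[Section 2]{N2}. We write $\ell(\bm)$ for the number of parts of $\bm$, and $\bm^T$ for the transposed partition. The notation $A\sim B$ means that $A$ is a positive multiple of $B$.

\subsection{Jack polynomials}

Let $P^d_\bm$ be the Jack symmetric function with parameter $2/d>0$. We use the following facts from \cite[Chapter VI]{M}.
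\begin{itemize}
\item[(J1)] $P^d_\bm$ is the monomial symmetric function of $\bm$ plus a non-negative combination of those dominated by $\bm$. In $n$ variables it vanishes if $\ell(\bm)>n$, and the others form a basis. In $n$ variables we also have $P^d_{\bm+(1^n)}=t_1\cdots t_nP^d_\bm$, and $P^d_{(c-m_n,\dots,c-m_1)}(t)=(t_1\cdots t_n)^cP^d_\bm(t^{-1})$ for $c\ge m_1$.
\item[(J2)] The $P^d_\bm$ are orthogonal for $\langle p_\rho,p_\sigma\rangle_d=\delta_{\rho\sigma}z_\rho(2/d)^{\ell(\rho)}$. The ring automorphism $p_n\mapsto(-1)^{n-1}\frac2dp_n$ maps $P^d_\bm$ to a positive multiple of $P^{4/d}_{\bm^T}$.
\item[(J3)] The coefficient of $P^d_\ba(X)P^d_\bb(Y)$ in $P^d_\bm(X,Y)$ is a positive multiple of the coefficient of $P^d_\bm$ in $P^d_\ba P^d_\bb$. If $\bb$ has one row, this coefficient is positive when $s_\bm$ occurs in $s_\ba s_\bb$, and is zero otherwise (Pieri rule).
\end{itemize}
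Let $\tilde\Phi_\bm(x,\overline y)$ be the reproducing kernel of $\cP_\bm(\fp^+)$ for the Fischer inner product. If $x=\sum\sqrt{t_j}\,e_j$ for a Jordan frame $\{e_j\}$, then $\tilde\Phi_\bm(x,\overline x)\sim P^d_\bm(t_1,\dots,t_r)$; see \cite[Section 2.6]{N2} and \cite[Section 5]{GH}.

\subsection{Subtriples}

\begin{Lemma}\label{transfer}
Let $\fq$ be a subtriple of a possibly non-simple $\fp^+$. Let $\cW\subset\cP(\fp^+)$ be a finite-dimensional $K$-submodule with Fischer kernel $K_\cW$, and let $K_{\tk}$ be the kernel of $\cP_{\tk}(\fq)$ for the inner product inherited from $\fp^+$. Then
\[
K_\cW(x,\overline y)=\sum_{\tk}a_{\tk}K_{\tk}(x,\overline y)\qquad(x,y\in\fq)
\]
with $a_{\tk}\ge0$. For $f\in\cP_{\tk}(\fq)$ we have $\|\operatorname{Proj}_\cW f\|_F^2=a_{\tk}\|f\|_F^2$. The restriction of $\cW$ to $\fq$ is the sum of those $\cP_{\tk}(\fq)$ with $a_{\tk}>0$.
\end{Lemma}

\begin{proof}
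The restriction map $\mathrm R\colon\cP(\fp^+)\to\cP(\fq)$ is the adjoint of the inclusion. The operator $T=(\mathrm R\operatorname{Proj}_\cW)(\mathrm R\operatorname{Proj}_\cW)^*$ is positive semidefinite and has image $\mathrm R\cW$. It commutes with $[\fq,\overline\fq]\subset\mathfrak k^\BC$, under which $\cP(\fq)$ is multiplicity-free. So $T$ is a scalar $a_{\tk}\ge0$ on $\cP_{\tk}(\fq)$. Applying $T$ to ${\rm e}^{(\cdot|\overline y)}$ gives the kernel identity.
\end{proof}

Write $F[\eps X]$ for the symmetric function $F$ with each variable repeated $\eps$ times. Define
\[
P^d_\bm[\eps X]=\sum_\bk\gamma^\bm_\bk(d,d',\eps)\,P^{d'}_\bk(X).
\]
Let $\fq$ be simple, with invariants $(r',d',\eps)$. We evaluate the kernels at $x=y=\sum\sqrt{t_j}\,e_j$, for a Jordan frame of $\fq$. This shows that, for $\cW=\cP_\bm(\fp^+)$ and $\ell(\bk)\le r'$,
\begin{equation}\label{agamma}
a_\bk\sim\gamma^\bm_\bk(d,d',\eps).
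\end{equation}
If $e$ is a maximal tripotent of $\fq$, then the Peirce spaces $\fq(e)_2\subset\fp^+(e)_2$ are the complexifications of simple Euclidean Jordan algebras $\fn'\subset\fn$ with the common unit $e$. Their ranks are $r'$ and $\eps r'$, and their multiplicities are $d'$ and $d$.

\begin{Lemma}\label{list}
For simple $\fq$, at least one of the following holds.
\begin{enumerate}
\item[\rm(a)] $r'=1$; or $\eps=1$ and $d'=d$.
\item[\rm(b)] $d,d'\in\{1,2,4\}$ and $\eps d/d'\in\BZ$.
\item[\rm(c)] $r'=3$, $\eps=1$, $d=8$ and $d'\in\{1,2,4\}$.
\item[\rm(d)] $r'=2$, $d\in\{1,2,4\}$ and $d'=\eps d=8$.
\item[\rm(e)] $r'=2$ and $d'<\eps d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $r'\ge2$. If $\fn$ has rank two or is exceptional, then $\eps=1$ and $d'\le d$, and we are in (a), (c) or (e). Otherwise $\fn=\Herm(\eps r',\mathbb F)$ with $\dim_\BR\mathbb F=d\in\{1,2,4\}$. The ranges of two orthogonal primitive idempotents of $\fn'$ have real dimension $\eps d$. The corresponding Peirce space of $\fn'$ is a $d'$-dimensional space of similarities between these ranges. By the Hurwitz--Radon theorem \cite{Sh}, we have $d'\le\eps d$; equality forces $d'\in\{1,2,4,8\}$; and $d'$ divides $\eps d$ if $d'\in\{1,2,4\}$. If $r'\ge3$, then $d'\in\{1,2,4\}$, because $\Herm(3,\mathbb O)$ is not special.
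\end{proof}

\section{Preliminaries 2: Littlewood--Richardson products}\label{sec:LR}

A \emph{real partition} is a weakly decreasing sequence of non-negative real numbers with finitely many non-zero terms. The word \emph{partition} alone means that the terms are integers. For real partitions, let $\ba^1*\dots*\ba^s$ be the set of spectra of $A_1+\dots+A_s$, where $A_u$ is a Hermitian matrix with spectrum $\ba^u$. The matrices have any common size, and zero eigenvalues are ignored. This product is commutative and associative.

For $I=\{i_1<\dots<i_l\}\subset\BZ_{>0}$ put $\pi(I)=(i_l-l,\dots,i_1-1)$. We call $(I_1,\dots,I_s;J)$ a \emph{Horn tuple} if the sets have the same cardinality and $s_{\pi(J)}$ occurs in $\prod_us_{\pi(I_u)}$.

\begin{Theorem}[Klyachko, Knutson--Tao; see \cite{F1}]\label{horn}
We have $\bx\in\ba^1*\dots*\ba^s$ if and only if $|\bx|=\sum|\ba^u|$ and $\sum_{j\in J}x_j\le\sum_u\sum_{i\in I_u}a^u_i$ for all Horn tuples. For partitions, this holds if and only if $s_\bx$ occurs in $s_{\ba^1}\cdots s_{\ba^s}$.
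\end{Theorem}

Hence such relations may be added and multiplied by positive scalars. Relations between partitions may be transposed. When the factors of such a relation are grouped, the intermediate spectra may be taken to be partitions.

Let $\ba^{\cup\mu}=(\mu\ba^T)^T$ be $\ba$ with each part repeated $\mu$ times, and let $\ba^{\square\mu}=\mu\ba^{\cup\mu}$. Both operations preserve relations between partitions. For sets $I_1,\dots,I_\mu$ of the same cardinality put
\[
F(I_1,\dots,I_\mu)=\{\mu(i-1)+j\mid 1\le j\le\mu,\ i\in I_j\},\qquad I^{\square\mu}=F(I,\dots,I).
\]
Then $\pi(I^{\square\mu})=\pi(I)^{\square\mu}$. The partition $\tau=\pi(F(I_1,\dots,I_\mu))$ has empty $\mu$-core and $\mu$-quotient $(\pi(I_j))_j$. Littlewood's formula \cite[I.5, Example 24]{M} states that $\langle s_\tau,p_\mu\circ s_\bn\rangle=\pm\langle\prod_js_{\pi(I_j)},s_\bn\rangle$. The left side is the trace of a cyclic permutation on the multiplicity space of $\tau$ in the $\mu$-th tensor power of the $GL$-module $\bn$. Therefore, for partitions,
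\begin{equation}\label{litt}
\bn\in\pi(I_1)*\dots*\pi(I_\mu)\ \Longrightarrow\ \tau\in\bn^{*\mu};
\qquad\text{in particular}\quad
\bn\in\ba^{*\mu}\ \Longrightarrow\ \ba^{\square\mu}\in\bn^{*\mu}.
\end{equation}

For $1\le i,j\le\mu$, define the column pieces and the row pieces of a partition $\bk$ by
\[
(\col^\mu_i\bk)_a=\Big\lfloor\frac{k_a+\mu-i}{\mu}\Big\rfloor,\qquad (\row^\mu_j\bk)_a=k_{\mu(a-1)+j}.
\]
Then $\sum_i\col_i^\mu\bk=\bk$ and $(\col^\mu_i\bk)^T=\row^\mu_i(\bk^T)$. The pieces of $\tk$ are the partitions $\col_i^{\eps_u}\row_j^{\kappa_u}\bk^u$. Let $C_\mu(\bk)$ and $R_\mu(\bk)$ be the sets of partitions in $\bigast_i\col_i^\mu\bk$ and in $\bigast_j\row^\mu_j\bk$, respectively. Applied to a set, $C_\mu$ and $R_\mu$ denote the union over the partitions in that set.

\begin{Lemma}\label{round}
For partitions $\bm,\ba^1,\dots,\ba^s$ and positive integers $\mu_1,\dots,\mu_s$,
\[
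\bm\in\bigast_u(\ba^u/\mu_u)^{*\mu_u}\iff\bm\in\bigast_{u,i}\col_i^{\mu_u}\ba^u .
\]
\end{Lemma}

\begin{proof}
For $\Leftarrow$, average over the cyclic permutations of $i$, for each $u$.

For $\Rightarrow$, put $M=\prod\mu_u$, $M_u=M/\mu_u$, $\bx=\bm^T$ and $\by^u=(\ba^u)^T$. Multiplying by $M$ and transposing gives
\begin{equation}\label{big}
\bx^{\cup M}\in\bigast_u\big((\by^u)^{\cup M_u}\big)^{*\mu_u}.
\end{equation}
We must show that $\bx\in\bigast_{u,j}\row_j^{\mu_u}\by^u$. The sizes agree, so it remains to check the Horn inequalities.

Let $((I_{uj});J)$ be a Horn tuple. Choose partitions $\bn^u\in\bigast_j\pi(I_{uj})$ with $\pi(J)\in\bigast_u\bn^u$, and put $F_u=F(I_{u1},\dots,I_{u\mu_u})$. Applying \eqref{litt} twice gives $(\bn^u)^{\square\mu_u}\in\pi(F_u)^{*\mu_u}$. Hence
\[
\pi(J^{\square M})\in\bigast_u\pi\big(F_u^{\square M_u}\big)^{*\mu_u}.
\]
All sets here have cardinality $M\cdot\#J$, so they form a Horn tuple. Its inequality for \eqref{big} is
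\[
M\sum_{j\in J}x_j\le\sum_u\mu_uM_u\sum_{i\in F_u}y^u_i=M\sum_{u,j}\sum_{i\in I_{uj}}(\row_j^{\mu_u}\by^u)_i ,
\]
which is the required inequality.
\end{proof}

\begin{Lemma}\label{calc}
The following hold for partitions.
\begin{enumerate}
\item $\bk\in C_\mu(\bm)$ if and only if $\bm\in R_\mu(\bk)$.
\item If $\bm\in\ba^1*\dots*\ba^\mu$, then $\bm\in C_\mu(\ba^1+\dots+\ba^\mu)$.
\item $\bm\in C_\mu(\ba^1*\dots*\ba^s)$ if and only if $\bm\in\bigast_{u,i}\col_i^\mu\ba^u$, and likewise for $R_\mu$. Hence $C_\mu C_\nu=C_{\mu\nu}$ and $R_\mu R_\nu=R_{\mu\nu}$, and $C_\eps R_\kappa(\bk)$ is the set of partitions in $\bigast_{i,j}\col_i^\eps\row_j^\kappa\bk$.
\item $\bm\in C_\mu R_\mu(\bk)$ if and only if both $\bm$ and $\bk$ lie in $\ba^1*\dots*\ba^\mu$ for some partitions $\ba^1,\dots,\ba^\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $\bk\in C_\mu(\bm)$, then $\mu\bk\in\bm^{*\mu}$ by Lemma~\ref{round}. By \eqref{litt} and scaling, $\bm^{\cup\mu}\in\bk^{*\mu}$. Transposing gives $\mu\bm^T\in(\bk^T)^{*\mu}$. By Lemma~\ref{round}, $\bm^T\in C_\mu(\bk^T)$, that is, $\bm\in R_\mu(\bk)$. The converse is the same implication for the transposed partitions.

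(2) Average over cyclic permutations and apply Lemma~\ref{round}.

(3) If $\bm\in C_\mu(\bn)$ and $\bn\in\bigast_u\ba^u$, then $\bm\in(\bn/\mu)^{*\mu}\subset\bigast_u(\ba^u/\mu)^{*\mu}$, and Lemma~\ref{round} applies. Conversely, choose partitions $\bn^i\in\bigast_u\col^\mu_i\ba^u$ with $\bm\in\bigast_i\bn^i$. Then $\bn=\sum\bn^i$ lies in $\bigast_u\ba^u$, and $\bm\in C_\mu(\bn)$ by (2). Transposition gives the statement for $R_\mu$. The remaining claims follow because cutting modulo $\nu$ and then modulo $\mu$ is cutting modulo $\mu\nu$.

(4) By (1), $\bm\in C_\mu R_\mu(\bk)$ means that $\bm,\bk\in C_\mu(\bn)$ for some $\bn$. Now use (2).
\end{proof}

\section{Key lemmas}\label{sec:key}

Let $T$ assign a set of partitions to each partition. We say that $(d,d',\eps)$ is \emph{governed by $T$ in rank $l$} if, for all $\bm$ and all $\bk$ with $\ell(\bk)\le l$,
\[
\gamma^\bm_\bk(d,d',\eps)>0\quad\text{for }\bm\in T(\bk),\qquad \gamma^\bm_\bk(d,d',\eps)=0\quad\text{otherwise}.
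\]
We omit the rank when this holds for every $l$. We have
\[
\gamma^\bm_\bk(d,d'',\eps\eps')=\sum_\bn\gamma^\bm_\bn(d,d',\eps)\,\gamma^\bn_\bk(d',d'',\eps'),
\]
and only $\bn$ with $\ell(\bn)\le\eps'\ell(\bk)$ contribute. So if $(d,d',\eps)$ is governed by $T$ in rank $\eps'l$, and $(d',d'',\eps')$ by $T'$ in rank $l$, then $(d,d'',\eps\eps')$ is governed by $TT'$ in rank $l$.

By (J2), $\gamma^\bm_\bk(d,d',\eps)\sim\langle P^d_\bm,P^{d'}_\bk\rangle_{d'/\eps}$. If $\kappa=\eps d/d'$ is an integer, then expanding in power sums and using (J2) gives
\begin{equation}\label{dual}
\gamma^\bm_\bk(d,d',\eps)\sim\gamma^\bk_\bm(d',d,\kappa)\sim\gamma^{\bm^T}_{\bk^T}(4/d,4/d',\kappa).
\end{equation}

\subsection{A positivity lemma}

Let $\fn$ be a Euclidean Jordan algebra with unit $e$ and cone $\Omega$. We allow $\fn$ to be non-simple, and then $\bm$ denotes a tuple of partitions. Let $L=K_LA_LN_L$ be the identity component of the linear automorphism group of $\Omega$, and let $M_L$ be the centralizer of $A_L$ in $K_L$. The triangular group $B=A_LN_L^\top$ acts transitively on $\Omega$. The product of principal minors $\Delta_\bm$ satisfies $\Delta_\bm(bx)=\Delta_\bm(be)\Delta_\bm(x)$ for $b\in B$, and its $L$-translates span $\cP_\bm(\fn^\BC)$.

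Let $\fn'\subset\fn$ be a simple subalgebra containing $e$, with corresponding objects $\Omega'$, $B'$, $\Delta'_\bk$. The group $B'$ is generated by exponentials of operators $D(x,y)$ with $x,y\in\fn'$, and so it acts on $\fn$ through $L$.

A continuous function $\psi$ on $L$ is \emph{of type $\bm$} if its left translates span a finite-dimensional space and
\[
\psi(gman)=\Delta_\bm(ae)\psi(g)\qquad(m\in M_L,\ a\in A_L,\ n\in N_L).
\]
Such a function is real analytic. We call $(\bm;\bk)$ a \emph{positive pair} if there is a function $\psi\ge0$ of type $\bm$, not identically zero, with $\psi(bg)=\Delta'_\bk(be)\psi(g)$ for all $b\in B'$.

\begin{Lemma}\label{positive}
A sum of positive pairs is positive. If $(\bm;\bk)$ is positive, then the restriction of $\cP_\bm(\fn^\BC)$ to $\fn'^\BC$ contains $\cP_\bk(\fn'^\BC)$.
\end{Lemma}

\begin{proof}
For the first claim, multiply the functions. The product is non-zero because $L$ is connected and the factors are analytic.

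For $\psi$ of type $\bm$, define $\mathcal A\psi(ge)=\int_{K_L}\psi(gk)\,{\rm d}k$. We claim that $\mathcal A\psi\in\cP_\bm(\fn^\BC)$. The $L$-module generated by $\psi$ is completely reducible, since the dilations of the simple ideals act on it by scalars. So it is spanned by translates of left $N_L^\top$-invariant functions $\psi_0$. On the dense set $N_L^\top M_LA_LN_L$ we have $\psi_0(\overline nman)=\Delta_\bm(ae)\psi_0(1)$. Hence $\psi_0(bg)=\Delta_\bm(be)\psi_0(g)$ for $b\in B$, and $\mathcal A\psi_0$ is a multiple of $\Delta_\bm$. Since $\mathcal A$ commutes with $L$, the claim follows.

If $\psi$ belongs to a positive pair, then $\mathcal A\psi=c\,\Delta'_\bk$ on $\Omega'$, where $c=\int_{K_L}\psi$. The function $\psi$ is non-negative and is determined by its restriction to $K_L$. Hence $c>0$.
\end{proof}

\subsection{Matrix algebras}

\begin{Proposition}\label{matrix}
Let $d\in\{1,2,4\}$.
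\begin{enumerate}
\item The coefficient of $P^d_\bk$ in $P^d_\ba P^d_\bb$ is positive if $\bk\in\ba*\bb$, and is zero otherwise.
\item $(2,1,1)$ and $(4,2,1)$ are governed by $R_2$, while $(1,2,2)$ and $(2,4,2)$ are governed by $C_2$.
\item $(d,d,\mu)$ is governed by $C_\mu R_\mu$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take $n$ large. Let $V_\ba$ be the irreducible polynomial $GL_n$-module of highest weight $\ba$, defined over $\BR$, with highest weight vector $v_\ba$. We give it a real symmetric form for which the adjoint of $g$ is ${}^tg$, and extend the form bilinearly. If $\bk\in\ba*\bb$, choose a real highest weight vector $w\in V_\ba\otimes V_\bb$ of weight $\bk$, and put
\[
\Psi(g_1,g_2)=\langle g_1v_\ba\otimes g_2v_\bb,\,w\rangle .
\]
This is a non-zero polynomial. For lower triangular $b$ it satisfies $\Psi(bg_1,bg_2)=\prod_j b_{jj}^{k_j}\,\Psi(g_1,g_2)$.

(1) The case $d=2$ is that of Schur functions, and $d=4$ follows from $d=1$ by (J2). For $d=1$, let $\fn=\Sym(n,\BR)^{\oplus2}$, and let $\fn'$ be the diagonal. By Lemma~\ref{transfer} with $\cW=\cP_\ba\boxtimes\cP_\bb$, the coefficient is non-negative, and it is positive exactly when $\cP_\bk\subset\cP_\ba\cP_\bb$. Since $\cP_\bk\simeq V_{2\bk}^\vee$, this inclusion implies $2\bk\in2\ba*2\bb$, and so $\bk\in\ba*\bb$. Conversely, if $\bk\in\ba*\bb$, then $\psi=\Psi^2$ shows that $((\ba,\bb);\bk)$ is a positive pair, and Lemma~\ref{positive} applies.

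(2) By \eqref{dual} and Lemma~\ref{calc}(1), it suffices to treat $(2,1,1)$. Let $\fn=\Herm(n,\BC)\supset\fn'=\Sym(n,\BR)$. By \eqref{agamma}, $\gamma^\bm_\bk\ge0$.

Under $x\mapsto gx\,{}^tg$ we have $\cP_\bm(\fn^\BC)\simeq V_\bm^\vee\otimes V_\bm^\vee$. So $\gamma^\bm_\bk>0$ implies $2\bk\in\bm*\bm$. Then $\bk\in C_2(\bm)$ by Lemma~\ref{round}, that is, $\bm\in R_2(\bk)$.

Conversely, let $\bk\in C_2(\bm)$, and take $\ba=\col^2_1\bm$ and $\bb=\col_2^2\bm$. The function $\psi(g)=|\Psi(g,\overline g)|^2$ on $GL_n(\BC)$ descends to $L$ and is of type $\ba+\bb=\bm$. It is non-zero because the pairs $(g,\overline g)$ are Zariski dense in $GL_n(\BC)^2$. Hence $(\bm;\bk)$ is a positive pair.

(3) Expand $P^d_\bm(X_1,\dots,X_\mu)$ in the products $P^d_{\ba^1}(X_1)\cdots P^d_{\ba^\mu}(X_\mu)$. Put $X_1=\dots=X_\mu$ and expand again. By (1) and (J3) no cancellation occurs, and Lemma~\ref{calc}(4) identifies the result.
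\end{proof}

\subsection{The exceptional algebra}

\begin{Proposition}\label{albert}
$(8,4,1)$ is governed by $R_2$ in rank $3$.
\end{Proposition}

\begin{proof}
Let $\fn=\Herm(3,\mathbb O)\supset\fn'=\Herm(3,\mathbb H)$, and let $\theta$ be the involutive automorphism of $\fn$ with fixed algebra $\fn'$. By \eqref{agamma}, $\gamma^\bm_\bk\ge0$. We may assume $\ell(\bm)\le3$ and $|\bm|=|\bk|$. By the Pieri rule, $\bm\in R_2(\bk)$ then means
\begin{equation}\label{inter}
m_1\ge k_1\ge m_2\ge k_3\ge m_3 .
\end{equation}

Suppose that $\gamma^\bm_\bk>0$. Dominance gives $m_1\ge k_1$ and $k_3\ge m_3$. The expansion of $\prod_j(1-t_j)^{-4}$ \cite[Section 2.6]{N2} has positive multiples of $(4)_{\bn,d}P^d_\bn$ as its terms, both for $d=8$ and for $d=4$. For $d=8$ only one-row $\bn$ occur, and for $d=4$ only $\bn$ with $n_3=0$ occur. So $P^8_{(m_1-m_2)}$ involves only $P^4_\bn$ with $n_3=0$. By dominance, $P^8_{(m_2,m_2,m_3)}$ involves only $P^4_{\bn'}$ with $n'_1\le m_2$.

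The product of these two polynomials is a non-negative combination of the $P^8$ which contains $P^8_\bm$, by (J3). By Proposition~\ref{matrix}(1), $\bk\in\bn*\bn'$ for some such $\bn$ and $\bn'$. Weyl's inequality gives $k_3\le n_3+n_1'\le m_2$. The inversion in (J1) now gives $k_1\ge m_2$.

For the converse, take a Jordan frame $e_1,e_2,e_3\in\fn'$. For $g\in L$, define the elements
\[
x=ge_1,\qquad y=\det(ge)\,(g^\top)^{-1}e_3
\]
of $\overline\Omega$. Their coordinates are functions of type $(1,0,0)$ and $(1,1,0)$, respectively. An element $b\in B'$ commutes with $\theta$, and $g\mapsto bg$ sends $(x,y)$ to $(bx,\det(be)(b^\top)^{-1}y)$. Let $\Delta_2^*$ be the minor belonging to $e_2+e_3$. We obtain six non-negative functions with the following types and weights:
\[
\begin{array}{c|cccccc}
\psi&(x|e_1)&(y|e_3)&\det(ge)&\Delta_2(x+\theta x)&\Delta^*_2(y+\theta y)&(x|\theta y)\\\hline
\bm&100&110&111&200&220&210\\
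\bk&100&110&111&110&211&111
\end{array}
\]
The first three do not vanish at $g=1$. For the others, note that $(x,y)$ runs over all pairs of orthogonal primitive idempotents as $g$ runs over $K_L$. Choose $v$ in the Peirce space $\fn_{12}$ with $\theta v=-v$ and $v^2=e_1+e_2$. For $x=\frac12(e_1+e_2+v)$ and $y=\theta x$, the fourth and sixth functions equal $1$. The fifth is treated in the same way with $\fn_{23}$. So all six pairs are positive.

Assume \eqref{inter}, and put $\xi=m_1-k_1$, $\eta=k_3-m_3$ and $\zeta=\min\{\xi,\eta\}$. Then $(\bm;\bk)$ is the sum of the six pairs with the multiplicities
\[
k_1-k_2-(\eta-\zeta),\quad k_2-k_3-(\xi-\zeta),\quad m_3,\quad \xi-\zeta,\quad \eta-\zeta,\quad \zeta .
\]
These are non-negative by \eqref{inter}, since $m_2=k_2-\xi+\eta$. Lemma~\ref{positive} gives $\gamma^\bm_\bk>0$.
\end{proof}

\section{Computation for simple $\fq$}\label{sec:simple}

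\begin{Theorem}\label{simple}
Let $\fq\subset\fp^+$ be a simple subtriple with invariants $(r',d',\eps,\kappa)$. Then $(d,d',\eps)$ is governed by $C_\eps R_\kappa$ in rank $r'$.
\end{Theorem}

We follow the cases of Lemma~\ref{list}.

\subsection{Cases (a)--(d)}

\emph{Case} (a). If $\eps=1$ and $d=d'$, there is nothing to prove. If $r'=1$ and $|\bm|=k$, then $\gamma^\bm_{(k)}=P^d_\bm(1^\eps)$. This is positive if $\ell(\bm)\le\eps$, and zero otherwise. The condition $\ell(\bm)\le\eps$ is equivalent to $(k)\in R_\eps(\bm)$, and hence to $\bm\in C_\eps((k))$.

\emph{Case} (b). We compose the steps in Proposition~\ref{matrix} and use Lemma~\ref{calc}(3). If $d\ge d'$, apply $(d,d,\eps)$, and then halve $d$ until it reaches $d'$. The composite is governed by $C_\eps R_\eps R_{d/d'}=C_\eps R_\kappa$. If $d<d'$, double $d$ until it reaches $d'$, and then apply $(d',d',\kappa)$. The composite is governed by $C_{d'/d}C_\kappa R_\kappa=C_\eps R_\kappa$.

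\emph{Case} (c). Compose Proposition~\ref{albert} with Proposition~\ref{matrix}(2). The result is $R_{8/d'}=R_\kappa$.

\emph{Case} (d). Here $\kappa=1$. After doubling $d$ up to $4$, it remains to show that $(4,8,2)$ is governed by $C_2$ in rank $2$. So we consider $P^4_\bm(t_1,t_1,t_2,t_2)$ and $\ell(\bk)\le2$.

If $\ell(\bm)>4$, then the polynomial vanishes and $\bm\notin C_2(\bk)$. Otherwise it equals $(t_1t_2)^{2m_4}$ times the polynomial for $\bm-(m_4^4)$. The condition $\bk\in R_2(\bm)=(m_1,m_3)*(m_2,m_4)$ forces $k_2\ge 2m_4$. It is unchanged when we subtract $(m_4^4)$ from $\bm$ and $(2m_4,2m_4)$ from $\bk$. So we may assume $\ell(\bm)\le3$. Then $\gamma^\bm_\bk(4,8,2)\sim\gamma^\bk_\bm(8,4,1)$ by \eqref{dual}, and the claim follows from Proposition~\ref{albert} and Lemma~\ref{calc}(1).

\subsection{Case (e): spin factors}

Here $\kappa\ge2$, and $d'$ may be arbitrarily large. Let $\ell(\bk)\le2$ and $|\bk|=|\bm|$. The set $R_\kappa(\bk)=(k_1)*(k_2)$ consists of the two-row partitions $\bn$ of $|\bk|$ with $n_1\ge k_1$. By Lemma~\ref{calc}(1), $\bm\in C_\eps R_\kappa(\bk)$ if and only if $R_\eps(\bm)$ contains such an $\bn$. This is equivalent to
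\begin{equation}\label{spincond}
\ell(\bm)\le2\eps,\qquad k_1\le m_1+\dots+m_\eps .
\end{equation}
Indeed, $R_\eps(\bm)$ contains the sum of the row pieces of $\bm$, which has the longest first row and the fewest rows.

Let $\ell(\bm)\le2\eps$, and let $\fn'\subset\fn$ be as in Section~\ref{sec:J}. Write $\fn'=\BR e\oplus E$, where $\dim E=q:=d'+1$ and the unit vectors $v\in E$ satisfy $v^2=e$. The idempotents $c_\pm=(e\pm v)/2$ have rank $\eps$. We identify $SO(E)$-invariant polynomials on $\fn'$ with symmetric polynomials in $t_\pm$, by evaluating at $x=t_+c_++t_-c_-$.

Let $\cV$ be the restriction of $\cP_\bm(\fn^\BC)$ to $\fn'$. Put $\Phi(x)=\tilde\Phi_\bm(x,e)$, and let $\rho\in\cV$ be its restriction. By \eqref{agamma},
\[
\rho\sim\sum_\bk\gamma^\bm_\bk P^{d'}_\bk(t_+,t_-),\qquad\gamma^\bm_\bk\ge0 .
\]
By (J1), the largest $k_1$ that occurs is $m_1+\dots+m_\eps$. So \eqref{spincond} is necessary. For sufficiency we need the following lemma.

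\begin{Lemma}\label{hess}
The polynomial $\displaystyle\mathcal T\rho:=\frac{t_++t_-}{t_+-t_-}(t_+\partial_+-t_-\partial_-)\rho$ belongs to $\cV$.
\end{Lemma}

\begin{proof}
For $a\in\fn$ orthogonal to $\fn'$, the function $\Phi_a(x)=\frac{{\rm d}^2}{{\rm d}s^2}\tilde\Phi_\bm(x,e+sa)\big|_{s=0}$ lies in $\cP_\bm(\fn^\BC)$. We compute it at $x=t_+c_++t_-c_-\in\Omega'$.

Let $a=a_++a_0+a_-$ be the Peirce decomposition, where $a_0$ is the off-diagonal part. Then $\Phi_a(x)$ is the second derivative of $\Phi$ at $x$ in the direction
\[
b=P(x^{1/2})a=t_+a_++\sqrt{t_+t_-}\,a_0+t_-a_- ,
\]
which is orthogonal to $\fn'$. Write $\Phi$ as a polynomial in the $p_n=\tr(x^n)$. The first derivative of $p_n$ along $b$ is $n(x^{n-1}|b)=0$. Its second derivative is
\[
n\Big((n-1)t_+^{n-2}|b_+|^2+(n-1)t_-^{n-2}|b_-|^2+\frac{t_+^{n-1}-t_-^{n-1}}{t_+-t_-}|b_0|^2\Big).
\]
Also $\partial_\pm\rho=\eps\sum_n nt_\pm^{n-1}\,\partial\Phi/\partial p_n$. Hence
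\[
\Phi_a(x)=H_+|a_+|^2+H_-|a_-|^2+H|a_0|^2,
\]
where $H_\pm$ and $H$ depend only on $(t_+,t_-)$, and
\[
H=\frac{t_+t_-(\partial_+-\partial_-)\rho}{\eps(t_+-t_-)}=\frac{\mathcal T\rho-|\bm|\rho}{2\eps}.
\]
It suffices to prove that $H\in\cV$. If $\eps=1$, then $a_\pm=0$, and $a\neq0$ exists because $d'<d$. So $H\in\cV$ in this case.

Let $\eps>1$. Let $\eta(a)$ be the mean of $(P(v)a|a)=|a|^2-2|a_0|^2$ over the unit vectors $v\in E$. The space $\cV$ is stable under $SO(E)$, and $v\mapsto-v$ exchanges $a_+$ and $a_-$. Averaging $\Phi_a$ therefore gives
\begin{equation}\label{avg}
|a|^2\Big(\frac{H_++H_-}4+\frac H2\Big)+\eta(a)\Big(\frac{H_++H_-}4-\frac H2\Big)\in\cV .
\end{equation}
It is enough to find two elements $a$ for which the vectors $(|a|^2,\eta(a))$ are linearly independent.

Let $v_1,\dots,v_q$ be an orthonormal basis of $E$, and let $c\in\fn$ be a primitive idempotent. Its projection to $\fn'$ is $c'=\frac1{2\eps}\big(e+\sum_i(c|v_i)v_i\big)$. Put $a=c-c'$ and $\sigma=\sum_i(c|v_i)^2$. We have $(P(v)c|c)=(c|v)^2$. The operator $P(v)$ fixes $e$ and $v$, and is $-1$ on the orthogonal complement of $v$ in $E$. Hence
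\[
|a|^2=1-\frac{1+\sigma}{2\eps},\qquad \eta(a)=\frac\sigma q-\frac1{2\eps}\Big(1-\sigma+\frac{2\sigma}q\Big),
\]
and so
\[
q\eta(a)-|a|^2=(\sigma-1)\Big(1+\frac{q-1}{2\eps}\Big).
\]
If $c\le(e+v_1)/2$, then $\sigma=1$. In this case $a\neq0$ and $q\eta(a)-|a|^2=0$.

On the other hand, the mean of $(c|x)^2$ over all primitive idempotents $c$ is the normalized spherical polynomial of type $(2)$, namely
\[
\frac{d(\tr x)^2+2\tr(x^2)}{2\eps(2\eps d+2)} .
\]
So the mean of $\sigma$ is $(d'+1)/(\eps d+1)<1$. Thus some $c$ has $q\eta(a)-|a|^2\ne0$. Both brackets in \eqref{avg} therefore lie in $\cV$, and so does $H$.
\end{proof}

Put $\xi=(t_++t_-)/(2\sqrt{t_+t_-})$ and $\nu=d'/2$. Then $P^{d'}_\bk\sim(t_+t_-)^{|\bk|/2}C^\nu_{k_1-k_2}(\xi)$, where $C^\nu_n$ is the Gegenbauer polynomial. The operator $\mathcal T$ commutes with $t_+t_-$ and acts on functions of $\xi$ as $\xi\,{\rm d}/{\rm d}\xi$. We have
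\[
\xi\frac{{\rm d}}{{\rm d}\xi}C_n^\nu=nC^\nu_n+2\sum_{1\le j\le n/2}(n-2j+\nu)C^\nu_{n-2j}.
\]
Since $\rho$ has non-negative coefficients, $\mathcal T\rho$ contains every $P^{d'}_\bk$ with $|\bk|=|\bm|$ and $k_1<m_1+\dots+m_\eps$. By Lemmas~\ref{hess} and~\ref{transfer}, $\gamma^\bm_\bk>0$ for all such $\bk$. This proves that \eqref{spincond} is sufficient, and completes the proof of Theorem~\ref{simple}.

\section{Computation for general $\fq$}\label{sec:general}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We apply Lemma~\ref{transfer} to $\cW=\cP_\bm(\fp^+)$, and evaluate the kernels on the span of Jordan frames of the $\fq_u$. It follows that $\|f_\bm\|_F^2$ is a positive multiple of the coefficient of $\prod_uP^{d_u}_{\bk^u}(T_u)$ in $P^d_\bm(X_1,\dots,X_s)$. Here $T_u$ consists of $r_u$ variables, and $X_u$ is $T_u$ repeated $\eps_u$ times.

First expand $P^d_\bm(X_1,\dots,X_s)$ in the products $\prod_uP^d_{\bn^u}(X_u)$, where $\ell(\bn^u)\le\eps_ur_u$. The coefficients are positive when $\bm\in\bigast_u\bn^u$, and zero otherwise. For $d\in\{1,2,4\}$ this is Proposition~\ref{matrix}(1) together with (J3). For other $d$ we have $\sum\eps_ur_u\le r\le3$. Then at most one $X_u$ has more than one variable, and the Pieri rule suffices.

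Next apply Theorem~\ref{simple} to each factor. No cancellation occurs. So $f_\bm\neq0$ if and only if $\bm\in\bigast_u\bn^u$ for some $\bn^u\in C_{\eps_u}R_{\kappa_u}(\bk^u)$. By Lemma~\ref{calc}(3), this means $\bm\in\bb^1*\dots*\bb^N$. Such an $\bm$ automatically has at most $\sum\eps_ur_u\le r$ parts.
\end{proof}

Lemma~\ref{round} removes the rounding from this condition.

\begin{Corollary}\label{cone}
For $0\neq f\in\cP_{\tk}(\fq)$, we have $f_\bm\ne0$ if and only if
\[
\bm\in\bigast_{u=1}^s\ \bigast_{j=1}^{\kappa_u}\Big(\frac1{\eps_u}\row_j^{\kappa_u}\bk^u\Big)^{*\eps_u}.
\]
Hence the pairs $(\tk,\bm)$ with $f_\bm\ne0$ are all the integral points of a convex polyhedral cone.
\end{Corollary}

\subsection{Computation of poles}

\begin{Lemma}\label{max}
The number $\phi_a$ in \eqref{phi} is the largest value of $m_a$ over the partitions $\bm\in\bb^1*\dots*\bb^N$.
\end{Lemma}

\begin{proof}
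If $J\subset\{1,\dots,a\}$, then $\#J\cdot m_a\le\sum_{j\in J}m_j$. So $m_a\le\phi_a$ by Theorem~\ref{horn}.

For the converse we use Fulton's theorem on majorized sums \cite{F2}. It states that Hermitian $a\times a$ matrices with prescribed spectra and $C\le B_1+\dots+B_N$ exist if and only if the Horn inequalities hold for all Horn tuples of subsets of $\{1,\dots,a\}$, the full set included. We take $C=\phi_aI$. This gives matrices $B_\alpha$ with spectra $(b_1^\alpha,\dots,b_a^\alpha)$ such that
\[
Y:=\sum_\alpha B_\alpha-\phi_aI\ge0 .
\]
The trace $y$ of $Y$ is an integer. Choose an orthonormal basis $\{w_i\}$ in which $Y$ has constant diagonal. Then $Y=\sum_iY^{1/2}w_iw_i^*Y^{1/2}$ is a sum of $a$ matrices with spectrum $(y/a,0,\dots,0)$. For a large integer $n$ we have
\[
Y+\sum_\alpha(nI-B_\alpha)=(Nn-\phi_a)I ,
\]
and all summands are positive semidefinite. Apply Lemma~\ref{round} to this relation, with $\mu=a$ for the partition $(y)$ and $\mu=1$ for the other factors. It shows that $Y$ and the $B_\alpha$ can be chosen so that $Y$ has integral spectrum. The size can be kept equal to $a$, since the range of each summand lies in the range of the sum.

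Now $\sum B_\alpha$ has $a$ integral eigenvalues, all at least $\phi_a$. Take the direct sum of each $B_\alpha$ with the diagonal matrix of the remaining parts of $\bb^\alpha$. We obtain a partition $\bm\in\bb^1*\dots*\bb^N$ with $m_a\ge\phi_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Lemma~\ref{max}, $\phi$ is a partition, and $(\lambda)_{\bm,d}$ divides $(\lambda)_{\phi,d}$ whenever $f_\bm\ne0$. So $(\lambda)_{\phi,d}\cI_\lambda f$ is a polynomial. The non-zero $f_\bm$ are linearly independent. It therefore suffices to find, for each $\lambda_0\in\BC$, an $\bm$ with $f_\bm\neq0$ such that $(\lambda)_{\bm,d}$ and $(\lambda)_{\phi,d}$ vanish to the same order at $\lambda_0$.

Put $n_j=\frac d2(j-1)-\lambda_0$. The order of $(\lambda)_{\bm,d}$ at $\lambda_0$ is the number of $j$ with $n_j\in\BZ_{\ge0}$ and $m_j>n_j$. If the order for $\phi$ is zero, any $\bm$ with $f_\bm\neq0$ will do. Otherwise let $a$ be the largest index counted for $\phi$, and choose $\bm$ with $f_\bm\ne0$ and $m_a=\phi_a$. For every $j\le a$ with $n_j\in\BZ_{\ge0}$ we have $m_j\ge\phi_a>n_a\ge n_j$. So the two orders agree.
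\end{proof}

By \eqref{phi}, $\phi_1=\sum_u(k^u_1+\dots+k^u_{\kappa_u})$, where parts beyond the last are zero. This number is the optimal exponent in the Rodrigues formula.

\begin{Corollary}\label{rodrigues}
Let $\fp^+=\fn^\BC$ be of tube type and of dimension $n$, and let $0\ne f\in\cP_{\tk}(\fq)$. For $c\in\BZ_{\ge0}$, the function $\det(w)^cf(w^{-1})$ is a polynomial if and only if $c\ge\phi_1$. With $f^\sharp(w)=\det(w)^{\phi_1}f(w^{-1})$, we have, for $z\in\Omega$ and $\operatorname{Re}\lambda>\frac{2n}r-1$,
\[
\cI_\lambda f(z)=\frac{1}{(\lambda)_{(\phi_1,\dots,\phi_1),d}}\det(z)^{-\lambda+\frac nr}\,f^\sharp\Big(\frac\partial{\partial z}\Big)\det(z)^{\lambda+\phi_1-\frac nr}.
\]
\end{Corollary}

\begin{proof}
The function $\det(w)^cf_\bm(w^{-1})$ lies in the $K$-type $(c-m_r,\dots,c-m_1)$, which consists of polynomials exactly when $c\ge m_1$. So the first claim follows from Lemma~\ref{max}. The formula is then \cite[Theorem 4.1]{N2} with $f_1=f$ and $f_2=1$.
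\end{proof}

\subsection{Individual cases}

Let $\fq=\fp_2^+$ come from a symmetric pair. By the lists in \cite[Sections 5 and 6]{N2}, there are at most two non-empty pieces. They are $\bk^1,\bk^2$ if $\fq$ is not simple. If $\fq$ is simple, they are $\bk$ alone, or $\row^2_1\bk,\row^2_2\bk$, or $\col_1^2\bk,\col_2^2\bk$. For two pieces,
\[
\phi_a=\min_{i+j=a+1}(b^1_i+b^2_j).
\]
Here $\le$ is Weyl's inequality, and equality is attained by diagonal matrices whose first $a$ entries are in opposite orders. For the labels treated in \cite[Corollaries 5.7 and 6.6]{N2} this gives the denominators stated there, and the non-vanishing holds without the extra conditions imposed there.

The following subtriples do not come from symmetric pairs.
\[
\begin{array}{l|l}
\fq\subset\fp^+&(\eps,\kappa)\\\hline
\text{three or more diagonal blocks}&(1,1)\text{ for each block}\\
\Sym(r',\BC)\otimes I_\mu\subset\Sym(\mu r',\BC),\ r',\mu\ge2&(\mu,\mu)\\
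\Sym(r',\BC)\subset\Skew(2r',\BC),\ r'\ge 3&(1,4)\\
\Skew(2r',\BC)\subset\Sym(4r',\BC),\ r'\ge2&(4,1)\\
\BC^{10}\subset\Sym(16,\BC)&(8,1)\\
\BC^{9}\subset\Sym(16,\BC)&(8,2)
\end{array}
\]
In the last two rows, let $f$ be the $k$-th power of the quadratic form of $\fq$. For $\BC^9$, every partition of $2k$ with at most $16$ parts occurs, and $\phi_a=\lfloor2k/a\rfloor$. For $\BC^{10}$ we have $\phi_1=k$ instead.

\section{Submodules and intertwining operators}\label{sec:appl}

For $1\le a\le r$ and $\lambda\in\frac d2(a-1)-\BZ_{\ge0}$, the sum $M_a(\lambda)$ of the $\cP_\bm(\fp^+)$ with $m_a\le\frac d2(a-1)-\lambda$ is a $(\mathfrak g,\widetilde K)$-submodule of $\mathcal O_\lambda(D)_{\widetilde K}$ \cite{FK0}. Theorem~\ref{main}(1) and Lemma~\ref{max} give the following extension of \cite[Section 7]{N2} to all subtriples and labels.

\begin{Corollary}
$\cP_{\tk}(\fq)\subset M_a(\lambda)$ holds if and only if $\lambda\in\frac d2(a-1)-\phi_a-\BZ_{\ge0}$.
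\end{Corollary}

Finally, let $\fp_1^+$ be a subtriple orthogonal to $\fq$ with respect to $(x|\overline y)$, and put $D_1=D\cap\fp_1^+$. Let $K_1\subset K$ be a closed connected subgroup which preserves $\fp_1^+$ and each $\fq_u$, and which satisfies $\mathfrak k_1^\BC\supset[\fp^+_1,\fp^-_1]$. Let $G_1\subset G$ be the connected subgroup with $\mathfrak g_1^\BC=\fp_1^+\oplus\mathfrak k_1^\BC\oplus\fp_1^-$. The pair $(G,G_1)$ need not be symmetric.

Put $W=\cP_{\tk}(\fq)$, and let $\{f^\beta\}$ be a Fischer orthonormal basis of $W$. Write $\overline g(w)=\overline{g(\overline w)}$ for a polynomial $g$, and define
\[
(\cF_\lambda\varphi)(x_1)=\sum_\bm\frac1{(\lambda)_{\bm,d}}\sum_\beta\Big(\overline{f^\beta_\bm}\Big(\frac\partial{\partial x}\Big)\varphi\Big)(x_1)\,f^\beta\qquad(x_1\in D_1).
\]
For large real $\lambda$, this is the symmetry breaking operator $\mathcal O_\lambda(D)\to\mathcal O(D_1,\chi^{-\lambda}\otimes W)$ of \cite[Theorem 3.10(1)]{N1}, where $\chi^{-\lambda}$ is the character defining $\mathcal O_\lambda(D)$. That construction uses only that the elements of $W$ are constant along $\fp_1^+$.

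\begin{Corollary}
The operator $(\lambda)_{\phi,d}\cF_\lambda$ depends polynomially on $\lambda$. For every $\lambda\in\BC$ it is a non-zero $\widetilde G_1$-intertwining operator. The $K$-types $\cP_\bm(\fp^+)$ of degree $\sum|\bk^u|$ on which $\cF_\lambda$ is non-zero for large $\lambda$ are exactly those with $\bm\in\bb^1*\dots*\bb^N$.
\end{Corollary}

\begin{proof}
The symbol is a polynomial in $\lambda$, and is non-zero for each $\lambda$, by Theorem~\ref{main}(2). The intertwining relation for $\mathfrak g_1$ is a polynomial identity in $\lambda$, so it persists for all $\lambda$. For $\varphi\in\cP_\bm(\fp^+)$ of the stated degree we have $\cF_\lambda\varphi=(\lambda)_{\bm,d}^{-1}\sum_\beta\langle\varphi,f^\beta_\bm\rangle_Ff^\beta$. The last claim therefore follows from Theorem~\ref{main}(1).
\end{proof}

For instance, the example in the introduction gives the exact normalizing factor of a family of operators for the pair $(SU(3,3),S(U(1,1)^3))$.

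\end{document}
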